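\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title[Validity of Brown's reduction algorithm]{Validity of Brown's reduction algorithm\\ for linearly reducible integrals}
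\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brown's polynomial reduction of 2009 predicts the singularities that arise when the variables of a Feynman integral are integrated one at a time. It records in a compatibility graph which resultants have to be taken, and it intersects the graphs obtained from different orders of integration. In 2015 Panzer pointed out that this intersection had not been justified. We prove that the algorithm, intersections included, bounds the Landau variety of any finite set of polynomials, as long as the eliminations are linear. The proof attaches to each partial integral a differential system with constant residue matrices, unique up to conjugation, and shows that the residues of two incompatible polynomials have product zero. The same matrices give the Landau variety exactly.
\end{abstract}

\maketitle

\section{Introduction}

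Many Feynman integrals can be evaluated by integrating out one variable after another in terms of hyperlogarithms. This works when the singularities of each partial integral are linear in the next variable, a property called \emph{linear reducibility}. The singularities lie on the \emph{Landau variety} \cite{Pham, Brown:periods}, which is hard to compute, and so one bounds it by a \emph{polynomial reduction}. Each step of a reduction eliminates one variable by taking leading coefficients, trailing coefficients and resultants. Reductions have been applied to massless propagators \cite{Brown:twopoint, Panzer:13}, to symbolic integration \cite{Panzer:HyperInt}, to graph minor theorems for Feynman diagrams \cite{MooreYeats}, and to Landau analysis \cite{FMT}.

Many resultants are spurious, and a single spurious nonlinear factor stops the computation. Brown \cite{Brown:periods} therefore introduced \emph{compatibility graphs}. Only adjacent polynomials contribute a resultant, and a vertex or an edge is kept only if it is produced by every order of elimination. This is stronger than his earlier Fubini algorithm \cite{Brown:twopoint}, which takes all resultants and intersects only the sets of polynomials. For instance, the box diagram with four on-shell legs passes the later test and fails the earlier one \cite{MooreYeats}.

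Panzer \cite[Section 3.6, discussion of (3.6.32)]{Panzer:thesis} noticed a difficulty with the intersection of edges. A true singularity might come from one edge in a first order and from another edge in a second order. Both edges would then be deleted, and the singularity would be lost. He found no such loss in his applications, and suggested that compatibility graphs may have some unknown structure which prevents it. For his own results he used a finer rule for the edges, applied along a fixed order, and avoided intersecting them. The lack of a proof of Brown's algorithm for general integrands is also recorded by Moore \cite{Moore}.

In this paper we identify that structure and prove that Brown's algorithm is valid. With generic exponents, each partial integral satisfies a system $dy=\bigl(\sum_q A_q\dlog q\bigr)y$ with constant matrices $A_q$. Join $p$ and $q$ when $A_pA_q$ or $A_qA_p$ is nonzero. We show that this graph does not depend on the order of integration, that it is contained in the graph computed along every order, and that its vertices define precisely the Landau variety. No assumption is made on the input polynomials. The proof also covers a rule much finer than Brown's, namely Panzer's rule supplemented by certain edges that come from chordless $4$-cycles. We do not know whether those supplementary edges can be omitted.

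The matrices are built by a form of the middle convolution of Katz \cite{Katz} and Dettweiler and Reiter \cite{DR}. Haraoka \cite{Haraoka} extended that operation to hyperplane arrangements, and Hiroe \cite{Hiroe} recently compared convolutions in different variables for the braid arrangement. Here the poles are hypersurfaces which need only be linear in one variable, and the main point is to control products of residues.

Section 2 describes the algorithm and the claim to be proved. Section 3 collects the properties of logarithmic systems that we need. In Section 4 we relate such systems to the Landau variety. Section 5 contains the convolution and the proof of the main theorem, and Section 6 lists what remains open. A criterion for local triviality, used in Section 4, is proved in the appendix.

\section{Brown's algorithm and the main claim}

Let $\Bbbk$ be a subfield of $\C$. A \emph{letter} is an irreducible element of $\Bbbk[z_1,\ldots,z_n]$. We fix one letter in each class of associates, the variables being among those chosen. A letter is \emph{proper} if it is not a variable. A \emph{compatibility graph} is a finite simple graph whose vertices are proper letters. We write $f\sim g$ for adjacency. Inclusions and intersections of graphs refer to both vertices and edges.

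Let $x$ be one of the variables. A compatibility graph $G$ is \emph{linear in $x$} if all its vertices have degree at most one in $x$. In that case let $P$ consist of the vertices of degree one and two further symbols $0$ and $\infty$, which stand for the polynomials $x$ and $1$. We declare $0$ and $\infty$ adjacent to each other and to all vertices of $G$. For $f,g\in P$ write
\[
f=a_fx+b_f,\qquad [f,g]=a_fb_g-a_gb_f .
\]
Then $[f,g]\neq0$ for $f\ne g$. The brackets $[f,\infty]=a_f$ and $[0,f]=b_f$ are the leading and trailing coefficients of $f$.

\begin{defn}[Links]\label{def:link}
Let $f\in P$, and let $q$ be a proper letter not involving $x$. The set $N_q(f)$ consists of all $g\in P$ with $g\sim f$ and $q\mid[f,g]$, together with $q$ itself if $q$ is a vertex of $G$ adjacent to $f$.

For two such letters $p\ne q$, a \emph{link from $p$ to $q$} is a triple $(g,f,h)$ with $f\in P$, $g\in N_p(f)$ and $h\in N_q(f)$. The link is
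\begin{enumerate}
\item a \emph{triangle} if $g=h$ or $g\sim h$;
\item a \emph{square} if $h\in P$, both $N_p(f)$ and $N_q(f)$ have at least two elements, and $g$ is adjacent to some $l\in N_q(h)\setminus\{f\}$.
\end{enumerate}
\end{defn}

\begin{defn}[Reduction step]
The graph $G_x$ has as vertices the letters $q$ such that $N_q(f)\ne\emptyset$ for some $f\in P$. Two vertices are adjacent if there is a link from one to the other. The subgraph $G_x^*\subset G_x$ has the same vertices, and two of them are adjacent if some link from one to the other is a triangle or a square.
\end{defn}

Thus the new vertices are the old vertices that do not involve $x$, and the proper factors of the coefficients and of the resultants of adjacent pairs. If $G\subset G'$ are both linear in $x$, then clearly $G_x^*\subset (G')_x^*$.

\begin{rem}\label{rem:rules}
The graph $G_x$ is the one given by Brown's rule; see \cite[Section 2]{MooreYeats}. Panzer's rule \cite[Definition 3.6.12]{Panzer:thesis} uses triangles only. Suppose that $p$ and $q$ are joined by a square $(g,f,h)$ but by no triangle. Then $g,f,h,l$ is a chordless $4$-cycle. Indeed $g\not\sim h$. Also, since $a_h$ and $b_h$ are coprime, either $l=q$ or $q\mid[f,l]$, so $l\sim f$ would make $(g,f,l)$ a triangle.
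\end{rem}

\begin{exmp}
Let $G$ be the complete graph on $x-t_1,\ldots,x-t_4$. Then $G_x=G_x^*$ has the six vertices $t_i-t_j$, and two of them are adjacent if they share an index. The pair $t_1-t_2$, $t_3-t_4$ is incompatible.
\end{exmp}

From now on $S$ is a fixed finite set of proper letters, and $J$ and $K$ denote sets of variables.

\begin{alg}[Compatibility graph reduction]\label{alg}\mbox{}

\noindent\emph{Input}: the set $S$.\\
\emph{Output}: graphs $G_K$, in the variables outside $K$, for certain sets $K$.
\begin{enumerate}
\item Let $G_\emptyset$ be the complete graph on $S$.
\item For each nonempty $K$, in order of increasing size, do the following.
\begin{enumerate}
\item Find all $x\in K$ such that $G_{K\setminus x}$ is defined and linear in $x$. If there are none, leave $G_K$ undefined.
\item For each such $x$ choose a compatibility graph $G_{K,x}\supset(G_{K\setminus x})_x^*$ in the variables outside $K$.
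\item Let $G_K$ be the intersection of the graphs $G_{K,x}$.
\end{enumerate}
\end{enumerate}
\end{alg}

Brown's algorithm is the choice $G_{K,x}=(G_{K\setminus x})_x$. The freedom in step (b) also accommodates the versions that keep the variables as vertices.

Let $X\subset(\C^*)^n$ be the zero set of the product of the elements of $S$, and put $U=(\C^*)^n\setminus X$. Let $Y_K$ be the torus whose coordinates are the variables outside $K$, and let $\pi_K:U\to Y_K$ be the projection. Let $\overline U_K$ be the complement of the closure of $X$ in $(\PP^1)^K\times Y_K$. Its \emph{faces} are the divisors $z=0$ and $z=\infty$ for $z\in K$.

\begin{defn}[Landau variety]\label{def:landau}
The \emph{Landau variety} $L_K\subset Y_K$ is the complement of the largest open set over which $\overline U_K\to Y_K$ has local $C^\infty$ trivializations preserving every face.
\end{defn}

Outside $L_K$, a chain with boundary in the faces can be moved along with the parameters, and so integrals over it continue analytically. For a graph $G$ in the variables of $Y_K$, let $\cZ(G)\subset Y_K$ be the union of the zero sets of its vertices. The claim to be proved is this:

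\begin{center}
\medskip
\parbox{11cm}{Whenever Algorithm \ref{alg} defines $G_K$, the Landau variety $L_K$ is contained in $\cZ(G_K)$.}
\medskip
\end{center}

In \cite{Pham} and \cite[Definition 54]{Brown:periods} local triviality is obtained from Thom's isotopy lemma, and the name Landau variety is given to the critical values of the strata of a Whitney stratification. That set can be larger than necessary, see \cite{TW}. The next example shows that the claim must be read with Definition \ref{def:landau}: the larger set is not bounded even when all resultants are taken.

\begin{exmp}\label{ex:whitney}
Take variables $x,z_2,z_3,t$ and $K=\{x,z_2,z_3\}$. Put $u=z_2-1$ and $v=z_3-1$, and let $S$ consist of
\[
f=x(u-v)(u-5v)(u-6v)+(u-2v)(u-3v)(u-tv).
\]
Eliminating $x$ gives the letters $u-\lambda v$ with $\lambda\in\{1,2,3,5,6,t\}$. Eliminating $z_2$ gives $v$ and factors of $\lambda-\lambda'$ and $\lambda z_3+1-\lambda$. Eliminating $z_3$ leaves only $t-c$ with $c\in\{1,2,3,5,6\}$.

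The singular locus of $X$ is the surface $u=v=0$, which is therefore a union of strata in any complex analytic Whitney stratification of $X$. The slice of $X$ at fixed $(x,t)$ consists of three distinct lines, except on the curve $\Delta$ where the discriminant of the binary cubic $f$ vanishes. So $\Delta$ is covered by strata of dimension at most one. At $(x,t)=(-1,7)$ we have $f=-12v^3$, and the coefficients $c_0=x+1$ of $u^3$ and $c_1=-12x-5-t$ of $u^2v$ are local coordinates. Giving them weights $3$ and $2$, the discriminant begins with $48c_1^3-27\cdot144\,c_0^2$. Hence $\Delta$ has a cusp there, which must be a point stratum. Thus $t=7$ is a critical value for every such stratification.
\end{exmp}

\section{Basic properties of logarithmic systems}

Let $s=(s_a)$ be a finite family of indeterminates. A matrix is \emph{homogeneous} if its nonzero entries are elements of $\Q(s)$ homogeneous of degree one. A complex value of $s$ is \emph{generic} if each of the two families $(s_a)$ and $(e^{2\pi is_a})$ is algebraically independent over $\Q$. Almost all values are generic.

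\begin{defn}[System and its graph]
A \emph{system} is a finite sum $\Omega=\sum_qA_q\dlog q$ over letters $q$, where the $A_q$ are homogeneous square matrices of a common size and $\Omega\wedge\Omega=0$. Its \emph{graph} $\Gamma(\Omega)$ has as vertices the proper letters $q$ with $A_q\neq0$. Distinct vertices $p,q$ are adjacent if $A_pA_q\ne0$ or $A_qA_p\ne0$.
\end{defn}

The forms $\dlog q$ are linearly independent over the constants, so $\Omega$ determines the $A_q$. Substituting a generic value for $s$ is an embedding of fields and does not change the graph. After such a substitution the solutions of $dy=\Omega y$ form a local system on the complement of $\cZ(\Gamma(\Omega))$ in the torus. We denote by $\Sol(\Omega)$ its (underived) direct image on the whole torus.

\begin{lem}\label{lem:eigen}
Let $A$ be a homogeneous square matrix, evaluated at a generic $s$. Then no eigenvalue of $A$, and no difference of two eigenvalues, is a nonzero rational number. If $\exp(2\pi iA)$ has finite order, then $A=0$.
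\end{lem}

\begin{proof}
For $c\in\Q^*$, the element $\det(c-A)$ of $\Q(s)$ is a sum of homogeneous terms of distinct degrees, and the term of degree zero is a power of $c$. So it is nonzero. The same applies to the map $T\mapsto AT-TA$. If $\exp(2\pi iA)$ has finite order, then $A$ is diagonalizable with rational eigenvalues, hence zero.
\end{proof}

\begin{prop}\label{prop:sing}
For generic $s$, the set of points near which $\Sol(\Omega)$ is not locally constant is $\cZ(\Gamma(\Omega))$.
\end{prop}

\begin{proof}
Let $q$ be a vertex. The eigenvalues of $A_q$ do not differ by nonzero integers, so the monodromy around a general point of any component of $q=0$ is conjugate to $\exp(2\pi iA_q)$. By Lemma \ref{lem:eigen} it is nontrivial. The set in question is closed, so it contains $\cZ(\Gamma(\Omega))$. The other inclusion is clear.
\end{proof}

Homogeneous systems are a version with several exponents of Henn's canonical form \cite{Henn}. The next statement is the corresponding version of a uniqueness result of Lee and Pomeransky \cite{LP}.

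\begin{prop}\label{prop:rigid}
Let $\Omega=\sum A_q\dlog q$ and $\Omega'=\sum A'_q\dlog q$ be systems with the same indeterminates. Suppose that $\Sol(\Omega)\simeq\Sol(\Omega')$ for one generic $s$. Then, for this $s$, there is a constant invertible matrix $T$ with $A'_q=TA_qT^{-1}$ for all $q$. In particular $\Gamma(\Omega)=\Gamma(\Omega')$.
\end{prop}

\begin{proof}
On a dense Zariski open set the isomorphism is a single-valued invertible holomorphic matrix $T$ with $dT=\Omega'T-T\Omega$. Restrict this equation to a line meeting that set. We get a Fuchsian system on $\PP^1$ whose residues are integral combinations of the homogeneous maps $T\mapsto A_q'T-TA_q$. A single-valued solution is meromorphic, and its order at a singular point is an eigenvalue of the residue. By Lemma \ref{lem:eigen} this order is zero. So $T$ is holomorphic on $\PP^1$ and hence constant on the line. It follows that $T$ is constant and $\Omega'T=T\Omega$.
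\end{proof}

\section{Direct images with generic exponents}

For complex numbers $s_a$, $a\in S\cup K$, let $\cL_K$ be the local system on $U$ spanned by the branches of
\[
\Phi_K=\prod_{a\in S\cup K}a^{s_a}.
\]
The following facts are essentially known, see \cite{GL} and \cite[Section 2]{MH}. We include a proof because we use a specific notion of genericity.

\begin{prop}\label{prop:direct}
Let $(s_a)_{a\in S\cup J}$ be generic and $k=|J|$. Then $R^i\pi_{J!}\cL_J=0$ for $i\ne k$. The stalk at $y$ of the sheaf $\cF_J=R^k\pi_{J!}\cL_J$ has dimension $(-1)^k\chi(\pi_J^{-1}(y))$. Moreover $\cF_J=j_*j^*\cF_J$ for the inclusion $j$ of any dense Zariski open subset of $Y_J$.
\end{prop}

\begin{proof}
Let $\rho:\C^*\times Y\to Y$ be a projection, and let $\cK$ be a constructible complex on $\C^*\times Y$ defined over a subfield of $\C$. Twist $\cK$ by the rank one local system on $\C^*$ with monodromy $\lambda$, transcendental over that subfield. Consider the derived direct image of the twisted complex on $\PP^1\times Y$. Its stalks along $\{0,\infty\}\times Y$ are, up to shift, cones of $\lambda^{\pm1}M-1$, where $M$ is the monodromy on the nearby cycles of $\cK$. The eigenvalues of $M$ are algebraic over the subfield, so these stalks vanish. Thus $R\rho_!$ and $R\rho_*$ agree on the twisted complex.

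The functions $a\in S\cup J$ embed $U$ as a closed subvariety of $(\C^*)^{S\cup J}\times Y_J$. Removing the factors $\C^*$ one at a time gives $R\pi_{J!}\cL_J=R\pi_{J*}\cL_J$. The same argument shows that the cohomology of each fibre, with coefficients in $\cL_J$, equals its cohomology with compact supports. A fibre is empty, or smooth and affine of dimension $k$, so both are concentrated in degree $k$. This proves the first two assertions.

Let $m=\dim Y_J$, and let $\cF_J^-$ be the sheaf attached to $-s$. By the above, the Verdier dual of $\cF_J$ is $\cF_J^-[2m]$. Let $\iota$ be the inclusion of the complement of the open set, which has dimension at most $m-1$. Then $\iota^!\cF_J=\mathbb D(\iota^*\cF^-_J)[-2m]$. The dual of a constructible sheaf on a variety of dimension $d$ lies in degrees at least $-2d$. Hence $\iota^!\cF_J$ lies in degrees at least $2$, which gives $\cF_J=j_*j^*\cF_J$.
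\end{proof}

\begin{defn}
A system $\Omega$ on $Y_J$, with indeterminates $(s_a)_{a\in S\cup J}$, \emph{represents} $J$ if $\cF_J\simeq\Sol(\Omega)$ for every generic $s$.
\end{defn}

By Proposition \ref{prop:direct} it suffices to check this on a dense Zariski open set. The system $\sum_{f\in S}s_f\dlog f$ represents $\emptyset$, and its graph is $G_\emptyset$.

If the fibres have a scaling symmetry then $\cF_J=0$, and we must first discard some variables. Let $H\subset\Q^n$ be the space of weights for which every $f\in S$ is weighted homogeneous, and put $H_K=H\cap\Q^K$. We call $J$ \emph{free} if $H_J=0$, that is, if the coordinate vectors of $J$ are independent in $\Q^n/H$. A \emph{basis} of $K$ is a maximal free subset $J\subset K$. All bases of $K$ have the same size, and the projection $H_K\to\Q^{K\setminus J}$ is an isomorphism. Let $T_K\subset(\C^*)^K$ be the subtorus with Lie algebra $H_K\otimes\C$. It acts on $U$, and $T_K\to(\C^*)^{K\setminus J}$ is a finite covering.

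The next criterion is proved in the appendix.

\begin{prop}\label{prop:trivial}
Let $J$ be a basis of $K$ and $y_0\in Y_K$. Let $y_0'\in Y_J$ be obtained from $y_0$ by giving the variables of $K\setminus J$ the value $1$. If $\pi_J^{-1}(y_0')$ has the same Euler characteristic as the general fibre of $\pi_J$, then $y_0\notin L_K$.
\end{prop}

\begin{prop}\label{prop:intrinsic}
Suppose that a basis $J$ of $K$ is represented by a system $\Omega$. Then the vertices of $\Gamma(\Omega)$ involve no variable of $K$. The graph $\Gamma_K=\Gamma(\Omega)$ does not depend on the choice of $J$ and $\Omega$, and $L_K=\cZ(\Gamma_K)$.
\end{prop}

\begin{proof}
Impose on $(s_a)_{a\in S\cup K}$ the condition that $\Phi_K$ has degree zero for every weight in $H_K$. This expresses the $s_z$, $z\in K\setminus J$, as rational linear forms in $(s_a)_{a\in S\cup J}$. Choose the latter generic. The corresponding family for any other basis differs by an invertible rational linear map, so it is generic too. By the projection formula,
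\[
\cG:=R^{|J|}\pi_{J!}\cL_K\simeq\Sol(\Theta),\qquad\text{where }\Theta=\Omega+\sum_{z\in K\setminus J}s_z\dlog z .
\]

Let $U'\subset U$ be given by $z=1$ for $z\in K\setminus J$. The action map $T_K\times U'\to U$ is the base change of the finite covering $T_K\times Y_K\to Y_J$. By the choice of $s$, the pull-back of $\dlog\Phi_K$ to $T_K\times U'$ comes from $U'$. So the pull-back of $\cG$ to $T_K\times Y_K$ comes from $Y_K$.

By Proposition \ref{prop:sing}, it follows that $\cZ(\Gamma(\Omega))$ is the preimage of a subset of $Y_K$. Each vertex is therefore a monomial in $K\setminus J$ times a polynomial in the other variables. Being a proper letter, it does not involve $K\setminus J$. It also follows that the monodromy of $\cG$ around $z=0$ has finite order for $z\in K\setminus J$. By Lemma \ref{lem:eigen} the coefficient of $\dlog z$ in $\Theta$ vanishes. Thus $\Theta$ is a system on $Y_K$, with the same graph as $\Omega$. Integrating $\cG$ over the torus $(\C^*)^{K\setminus J}$ we obtain, on $Y_K$,
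\begin{equation}\label{eq:top}
R^{2|K|-|J|}\pi_{K!}\cL_K\simeq\Sol(\Theta).
\end{equation}
The left side is the same for all bases. Proposition \ref{prop:rigid} now shows that the graph depends only on $K$.

If $y_0\notin L_K$, then the left side of \eqref{eq:top} is constant near $y_0$, so $y_0\notin\cZ(\Gamma_K)$ by Proposition \ref{prop:sing}. Conversely, if $y_0\notin\cZ(\Gamma_K)$, then $\cF_J$ is constant near $y_0'$. Propositions \ref{prop:direct} and \ref{prop:trivial} give $y_0\notin L_K$.
\end{proof}

\section{Proof of the main claim}

We prove the following more precise statement.

\begin{thm}\label{thm:main}
Let $S$ be any finite set of proper letters, and suppose that Algorithm \ref{alg} defines $G_K$. Then some basis of $K$ is represented by a system, and the graph $\Gamma_K$ of this system is a subgraph of $G_K$. Consequently
\[
L_K=\cZ(\Gamma_K)\subset\cZ(G_K).
\]
\end{thm}

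We first integrate a system with respect to one variable, and then determine what this does to its graph.

\subsection{Integrating a system}\label{sub:conv}
Let $\Omega=\sum A_q\dlog q$ be a system with $\Gamma(\Omega)$ linear in $x$. Form the set $P$ for the graph $G=\Gamma(\Omega)$. Adjoin a new indeterminate $s_x$, and let $V$ be the space of column vectors on which the $A_q$ act. Put
\[
\widehat\Omega=\Omega+s_x\dlog x,\qquad A_0=A_x+s_x,\qquad A_\infty=-\sum_{f\in P\setminus\infty}A_f .
\]
The matrices $A_0$ and $A_\infty$ are invertible, since their determinants are, up to sign, monic in $s_x$. In the rest of this subsection $q$ runs over all letters not involving $x$, proper or not. Thus
\[
\widehat\Omega=\sum_qA_q\dlog q+\sum_{f\in P}A_f\dlog f,\qquad\sum_{f\in P}A_f=0 .
\]
Consider the following subspaces of $V^P$:
\[
Z=\Bigl\{u:\sum_{f\in P}u_f=0\Bigr\},\qquad W=\bigoplus_{f\in P}\im A_f,\qquad D=\{(A_fv)_{f\in P}:v\in V\}.
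\]
We have $D\subset Z\cap W$. Define endomorphisms $B_q$ of $V^P$ and $R_{f,q}$ of $V$ by
\begin{align}
(B_qu)_f&=A_qu_f+\sum_{g\in P\setminus f}\ord_q[f,g]\,(A_gu_f-A_fu_g),\label{eq:B}\\
R_{f,q}&=A_q+\sum_{g\in P\setminus f}\ord_q[f,g]\,A_g .\notag
\end{align}
For $u\in Z$ put $\eta_u=\sum_{f\in P}u_f\dlog f$. We write $\equiv$ for equality modulo $2$-forms that do not contain $dx$.

\begin{lem}\label{lem:wedge}
For $u\in Z$ we have $B_qu\in Z$ and
\begin{equation}\label{eq:wedge}
\widehat\Omega\wedge\eta_u\equiv\sum_q\dlog q\wedge\eta_{B_qu}.
\end{equation}
Each $R_{f,q}$ commutes with $A_f$, and each $B_q$ preserves $W$ and $D$.
\end{lem}

\begin{proof}
Summing \eqref{eq:B} over $f$ shows that $B_q$ preserves $Z$. Put $\omega_f=a_f\,dx/f$ and $\tau_f=da_f\wedge dx/f$. We have $[f,g]=a_fg-a_gf$, and hence $\omega_f-\omega_g=[f,g]\,dx/(fg)$. Differentiating the first of these identities gives, for $f\ne g$,
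\[
\dlog g\wedge\dlog f\equiv\dlog[f,g]\wedge(\omega_f-\omega_g)+\tau_g-\tau_f .
\]
Multiply by $A_gu_f$ and sum over $f\ne g$. The terms in $\tau$ cancel because $\sum u_f=0$ and $\sum A_g=0$. Adding the terms $A_qu_f\dlog q\wedge\omega_f$ and collecting the coefficient of each $\omega_f$ gives \eqref{eq:wedge}.

Now take $u=(A_fv)_f$, so that $\widehat\Omega v=\eta_u+\sum_qA_qv\dlog q$. Then
\[
0=\widehat\Omega\wedge\widehat\Omega v\equiv\sum_q\sum_{f\ne\infty}\bigl((B_qu)_f-A_fA_qv\bigr)\dlog q\wedge\omega_f .
\]
The forms on the right are linearly independent over the constants. So $(B_qu)_f=A_fA_qv$ for $f\neq\infty$, and also for $f=\infty$ because both sides have sum zero. Thus $B_q$ preserves $D$. On the other hand \eqref{eq:B} gives
\[
(B_qu)_f=(R_{f,q}A_f-A_fR_{f,q})v+A_fA_qv,
\]
so $R_{f,q}$ commutes with $A_f$. Finally, for any $u$ we have $(B_qu)_f\in R_{f,q}u_f+\im A_f$. Hence $B_q$ preserves $W$.
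\end{proof}

Let $A_q'$ be the endomorphism of $V'=(Z\cap W)/D$ induced by $B_q$, and put
\[
\Omega'=\sum_qA'_q\dlog q .
\]
The three subspaces and the maps $B_q/s_x$ are defined over the subfield of $\Q(s)$ formed by the homogeneous elements of degree zero. In a basis of $V'$ defined over this subfield the $A_q'$ are homogeneous.

\begin{prop}\label{prop:conv}
The form $\Omega'$ is a system. If $\Omega$ represents $J$, then $\Omega'$ represents $J\cup\{x\}$.
\end{prop}

\begin{proof}
Fix a generic $s$, and let $\rho$ be the projection that forgets $x$. We work over the dense open set where the brackets $[f,g]$, $f\neq g$, and the vertices not involving $x$ are all nonzero. There the elements of $P$ define disjoint sections of the trivial $\PP^1$-bundle. Let $C$ be a fibre with these points removed, and let $\cL$ be the local system of horizontal sections of $\nabla=d-\widehat\Omega$ on $C$.

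The residues of $\widehat\Omega$ on $C$ are the $A_f$, $f\in P$. By Lemma \ref{lem:eigen} they have no nonzero integer eigenvalue. Hence the logarithmic de Rham complex computes the cohomology of $\cL$, both on $C$ and on a punctured disc around each point of $P$ \cite[Chapter II]{Deligne}. The sheaves $\mathcal O$ and $\Omega^1(\log P)$ on $\PP^1$ have no higher cohomology. So $u\mapsto\eta_u$ identifies $Z/D$ with $H^1(C,\cL)$. On the punctured disc at $f$, the residue identifies $H^1$ with $V/\im A_f$, and the class of $\eta_u$ goes to that of $u_f$.

It follows that $V'$ is the kernel of the restriction to all the punctured discs. This kernel is $H^1(\PP^1,j_*\cL)$, where $j:C\to\PP^1$. As $A_0$ and $A_\infty$ have no integer eigenvalue, the stalks of $j_*\cL$ at $0$ and $\infty$ vanish. Thus $V'=H^1_c(\C^*,j_*\cL)$, which is the stalk of $R^1\rho_!\Sol(\widehat\Omega)$.

The Gauss--Manin connection on $H^1(C,\cL)$ is found by lifting a relative form to the total space and applying $\nabla$ \cite{KO}. We have $\nabla\eta_u=-\widehat\Omega\wedge\eta_u$, so by \eqref{eq:wedge} the connection on the subbundle with fibre $V'$ is $d-\Omega'$. It is flat, whence $\Omega'\wedge\Omega'=0$. Its horizontal sections form the sheaf $R^1\rho_!\Sol(\widehat\Omega)$ on our open set. If $\Omega$ represents $J$, then this sheaf is $\cF_{J\cup\{x\}}$, by Proposition \ref{prop:direct} and the projection formula.
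\end{proof}

\subsection{The graph of the integrated system}

\begin{prop}\label{prop:graph}
With the notation above, $\Gamma(\Omega')\subset\Gamma(\Omega)_x^*$.
\end{prop}

\begin{proof}
It suffices to study the $B_q$ on $W$. Let $q$ be proper and $u\in W$. If $g\ne f$ and $g\not\sim f$, then $A_gA_f=A_fA_g=0$, so $A_gu_f=A_fu_g=0$. Likewise $A_qA_f=A_fA_q=0$ unless $q\in N_q(f)$. For $h\in N_q(f)$ put $m_q(f,h)=\ord_q[f,h]$ if $h\in P$, and $m_q(f,q)=1$. These integers are positive, and \eqref{eq:B} becomes
\begin{equation}\label{eq:BW}
(B_qu)_f=R'_{f,q}u_f-\sum_{h\in N_q(f)\cap P}m_q(f,h)A_fu_h,
\end{equation}
where
\[
R'_{f,q}=\sum_{h\in N_q(f)}m_q(f,h)A_h .
\]
The terms dropped from $R_{f,q}$ have product zero with $A_f$ on both sides. So $R'_{f,q}$ still commutes with $A_f$.

If all the sets $N_q(f)$ are empty, then $B_q=0$ on $W$. This proves the inclusion of vertices.

Let $p\ne q$ be proper, and suppose that no link from $p$ to $q$ is a triangle or a square. We show that $B_pB_q=0$ on $W$. Let $(g,f,h)$ be a link from $p$ to $q$. Since it is not a triangle, $A_gA_h=0$. We claim that
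\begin{equation}\label{eq:triple}
A_gA_fA_h=0\qquad\text{if }h\in P .
\end{equation}
Since the link is not a square, one of three cases occurs.
\begin{enumerate}
\item $N_q(f)=\{h\}$. Then $A_f$ commutes with $A_h$, so $A_gA_fA_h=A_gA_hA_f=0$.
\item $N_p(f)=\{g\}$. Then $A_f$ commutes with $A_g$, so $A_gA_fA_h=A_fA_gA_h=0$.
\item No element of $N_q(h)\setminus\{f\}$ is adjacent to $g$. None equals $g$ either, because $g\not\sim h$. As $f\in N_q(h)$, we get
\[
m_q(h,f)A_gA_fA_h=A_gR'_{h,q}A_h=A_gA_hR'_{h,q}=0 .
\]
\end{enumerate}
This proves \eqref{eq:triple}.

Let $u\in W$ and $w=B_qu\in W$. Apply $A_g$ to \eqref{eq:BW}. Using $A_gA_h=0$, \eqref{eq:triple} and $u_h\in\im A_h$, we obtain
\[
A_gw_f=0\qquad\text{for all }f\in P\text{ and }g\in N_p(f).
\]
If $g\in N_p(f)\cap P$, then $f\in N_p(g)$, so $A_fw_g=0$ as well. Every term of \eqref{eq:BW} for $B_pw$ therefore vanishes. Exchanging $p$ and $q$, we conclude that two vertices which are not adjacent in $\Gamma(\Omega)^*_x$ satisfy $A_p'A_q'=A_q'A_p'=0$.
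\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use induction on $|K|$. The case $K=\emptyset$ was noted in Section 4. Let $x\in K$ be any variable found in step (a) of the algorithm, and put $G=G_{K\setminus x}$. By induction, some basis $J$ of $K\setminus x$ is represented by a system $\Omega$ with $\Gamma(\Omega)\subset G$. In particular $\Gamma(\Omega)$ is linear in $x$.

Suppose first that $J\cup\{x\}$ is free. Then it is a basis of $K$, and it is represented by $\Omega'$ by Proposition \ref{prop:conv}. Proposition \ref{prop:graph} gives
\[
\Gamma_K=\Gamma(\Omega')\subset\Gamma(\Omega)^*_x\subset G_x^*\subset G_{K,x}.
\]

Otherwise $J$ is a basis of $K$. Then $\Gamma_K=\Gamma(\Omega)\subset G$, and by Proposition \ref{prop:intrinsic} no vertex of $\Gamma_K$ involves $x$. Each vertex $p$ of $\Gamma_K$ belongs to $N_p(0)$, and each edge $\{p,q\}$ gives the triangle $(p,0,q)$. So again $\Gamma_K\subset G_x^*\subset G_{K,x}$.

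By Proposition \ref{prop:intrinsic}, the graph $\Gamma_K$ is the same for all choices of $x$. Hence it lies in the intersection $G_K$ of the $G_{K,x}$. The same proposition gives $L_K=\cZ(\Gamma_K)$. \qed

\begin{exmp}
Let $f=axy+bx+cy+d$, where $a,b,c,d$ denote the letters $t_1-1,\ldots,t_4-1$. Take $S=\{f\}$ and write $s,\sigma,\tau$ for the exponents of $f,x,y$. Integrating out $x$ gives the rank one system
\[
(s+\sigma)\dlog(cy+d)-\sigma\dlog(ay+b).
\]
Integrating out $y$ then gives a system of rank two. Its residues at $a$, $b$, $c$, $d$ and $ad-bc$ have rank one, with traces
\[
-s-\sigma-\tau,\qquad\tau-\sigma,\qquad\sigma-\tau,\qquad s+\sigma+\tau,\qquad s .
\]
There is no link between $a$ and $d$ or between $b$ and $c$, so $A_aA_d=A_bA_c=0$. The opposite order passes through the different letters $bx+d$ and $ax+c$, and ends with the same traces and the same two missing edges.
\end{exmp}

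\subsection{Two consequences}
The induction used only that $\Gamma(\Omega)$ is linear in $x$. So spurious polynomials can be avoided altogether.

\begin{cor}
Let $x_1,\ldots,x_k$ be distinct variables and $K_i=\{x_1,\ldots,x_i\}$. Suppose that for each $i<k$ the variety $L_{K_i}$ is a union of zero sets of letters of degree at most one in $x_{i+1}$. Then $L_{K_k}=\cZ(\Gamma_{K_k})$, and $\Gamma_{K_k}$ is obtained along this single order by factoring brackets and by linear algebra over $\Q(s)$.
\end{cor}

\begin{proof}
If a basis of $K_i$ is represented, then $L_{K_i}=\cZ(\Gamma_{K_i})$, so $\Gamma_{K_i}$ is linear in $x_{i+1}$. If the basis stays free when $x_{i+1}$ is added, apply Subsection \ref{sub:conv}. Otherwise keep the same system.
\end{proof}

The edges of $G_K$ also have a meaning for the integrals themselves.

\begin{cor}
Let $K$ be free, with $G_K$ defined, and let $s$ be generic. Then $\cF_K$ is the solution sheaf of a system whose fundamental solution is a series of iterated integrals of words $\dlog q_1\cdots\dlog q_r$. In every word that occurs, two consecutive proper letters are equal or adjacent in $G_K$.
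\end{cor}

\begin{proof}
Take the system given by Theorem \ref{thm:main}. In its Picard series the word above has coefficient $A_{q_1}\cdots A_{q_r}$.
\end{proof}

\section{Conclusion}

We have shown that intersecting compatibility graphs over different orders of linear elimination never loses a component of the Landau variety. All the graphs being intersected contain one graph $\Gamma_K$, which records the nonzero products of residues of the Gauss--Manin connection. This validates Brown's algorithm for arbitrary input, and also the finer algorithm based on $G_x^*$.

Two questions remain. The first is whether Panzer's rule, with triangles only, may always be combined with intersections. Theorem \ref{thm:main} certifies any run of that algorithm in which the squares add no edge. This can be checked during the run, but we have no proof or counterexample in general. The second concerns eliminations of higher degree, in which discriminants are added, as in \cite{Panzer:13} and \cite[Appendix A]{FMT}. A system with constant residues need not exist there, and another order-independent notion of adjacency would be required.

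\section{Appendix. Proof of the triviality criterion}

We use the following theorem of Huh \cite[Theorem 1]{Huh}. Let $M$ be a smooth irreducible closed subvariety of dimension $k$ of a torus with coordinates $g_1,\ldots,g_r$. Then for general $\sigma\in\C^r$ the form $\sum\sigma_a\dlog g_a$ has exactly $(-1)^k\chi(M)$ zeros on $M$, all nondegenerate.

Let $J$ be free and $k=|J|$. Let $g_1,\ldots,g_r$ be the elements of $S\cup J$. They embed each fibre $U_y=\pi_J^{-1}(y)$ as a closed subvariety of $(\C^*)^r$. Put
\[
\mathfrak X=\Bigl\{(p,\sigma)\in U\times\C^r:\ \sum\sigma_a\dlog g_a\text{ vanishes on }\ker d\pi_J\text{ at }p\Bigr\}.
\]
This is a vector bundle of rank $r-k$ over $U$. So it is smooth and irreducible, of the same dimension as $Y_J\times\C^r$. Let $\kappa:\mathfrak X\to Y_J\times\C^r$ send $(p,\sigma)$ to $(\pi_J(p),\sigma)$. At a point of $\mathfrak X$ we can write
\[
\sum_a\sigma_a\dlog g_a=\sum_{t\notin J}\xi_t\,dt,
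\]
where $t$ runs over the variables outside $J$ and the $\xi_t$ are regular functions on $\mathfrak X$.

\begin{lem}\label{lem:chi}
The general fibre $U_y$ has nonzero Euler characteristic.
\end{lem}

\begin{proof}
View each $f\in S$ as a polynomial in the variables of $J$, and choose $y$ at which none of its nonzero coefficients vanishes. Suppose that $\chi(U_y)=0$. The part $\mathfrak X_y$ of $\mathfrak X$ over $y$ is smooth of dimension $r$. By Huh's theorem the closure $\Sigma$ of its image in $\C^r$ has smaller dimension.

The form $\sum\sigma_a\dlog g_a$ vanishes on $\mathfrak X_y$, hence so does $\sum d\sigma_a\wedge\dlog g_a$. Consider the fibre of $\mathfrak X_y$ over a general $\sigma\in\Sigma$. It is a smooth closed subvariety of $(\C^*)^r$ of dimension $r-\dim\Sigma$. In logarithmic coordinates its tangent space at every point annihilates $T_\sigma\Sigma$, and so equals the annihilator. Its components are therefore cosets of a subtorus of positive dimension.

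Such cosets cover a dense open subset of $U_y$. There are only countably many subtori, and for each of them the points whose coset lies in $U_y$ form a closed set. So one of them preserves $U_y$. This gives a nonzero weight on $J$ for which every $f(\cdot,y)$ is homogeneous. By the choice of $y$ the weight lies in $H_J$, a contradiction.
\end{proof}

\begin{lem}\label{lem:bound}
Suppose that $\chi(U_{y_1})$ has the general value. Then there is a constant $c$ such that $|\xi_t|\le c|\sigma|$, for all $t$, on the part of $\mathfrak X$ over a neighbourhood of $y_1$.
\end{lem}

\begin{proof}
By Huh's theorem and Lemma \ref{lem:chi}, $\kappa$ is dominant of degree $d=|\chi(U_{y_1})|$. Let $\xi^d+e_1\xi^{d-1}+\cdots+e_d$ be the characteristic polynomial of $\xi_t$ over the function field of $Y_J\times\C^r$. Each $e_i$ is homogeneous of degree $i$ in $\sigma$.

Over a dense Zariski open set $Y'\subset Y_J$, the map $\pi_J$ has a smooth proper compactification whose boundary is a relative normal crossing divisor. By a partition of unity, $\partial/\partial t$ lifts there to a $C^\infty$ section $v$ of the logarithmic tangent bundle. The functions $\dlog g_a(v)$ are bounded over compact subsets of $Y'$, and $\xi_t=\sum\sigma_a\dlog g_a(v)$. So the $e_i$ are locally bounded on $Y'\times\C^r$, hence regular there. Their polar sets thus have the form $E_i\times\C^r$ with $E_i\subset Y_J$.

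For general $\sigma_1$, Huh's theorem gives $d$ points over $(y_1,\sigma_1)$ at which $\kappa$ is a local isomorphism. The resulting $d$ local sections exhaust the general nearby fibre. So the $e_i$ are regular at $(y_1,\sigma_1)$, and therefore $y_1\notin E_i$. By homogeneity $e_i=O(|\sigma|^i)$, uniformly for $y$ near $y_1$. The bound on the root $\xi_t$ follows.
\end{proof}

The last step is the usual passage from a condition of Malgrange type to a fibration, as in \cite{Rabier}.

\begin{proof}[Proof of Proposition \ref{prop:trivial}]
Let $t$ be a variable outside $K$, and let $p\in U$ have $\pi_J(p)$ near $y_0'$. As $v$ runs over the lifts of $\partial/\partial t$ through $\pi_J$ at $p$, the vectors $(\dlog g_a(v))_a$ fill an affine subspace of $\C^r$. Its distance from the origin is the supremum of $|\xi_t(p,\sigma)|$ over $(p,\sigma)\in\mathfrak X$ with $|\sigma|\le1$. By Lemma \ref{lem:bound} this is at most $c$. Such a lift also has $\dlog z(v)=0$ for $z\in K\setminus J$.

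The torus $T_K$ preserves $\pi_K$ and the forms $\dlog a$, $a\in S\cup K$. It moves any point of $U$ to one where the variables of $K\setminus J$ equal $1$. Hence at every point of $U$ over a neighbourhood of $y_0$ there is a vector
\[
v_t=\frac{\partial}{\partial t}+\sum_{z\in K}\gamma_z\,z\frac{\partial}{\partial z}\qquad\text{with}\qquad\sum_{a\in S\cup K}|\dlog a(v_t)|^2\le c^2 .
\]
Choose the $\gamma_z$ so as to minimize this sum. The functions $z\partial_zf/f$ and $\partial_tf/f$, for $f\in S$, are holomorphic on $\overline U_K$, and the sum contains the term $\sum|\gamma_z|^2$. So the minimizer is unique and extends smoothly to $\overline U_K$. The extended field is tangent to every face and satisfies the same bound.

For $f\in S$, the function
\[
\log|f|-\tfrac12\sum_{z\in K}\deg_z(f)\log(1+|z|^2)
\]
is smooth on $\overline U_K$ and tends to $-\infty$ at the closure of $f=0$. Its derivatives along the real vector fields associated with $v_t$ and $iv_t$ are bounded. Their trajectories therefore cannot reach the closure of $X$ in finite time. Since $(\PP^1)^K$ is compact, they exist as long as their projections stay near $y_0$. Following these flows one after another, for all $t$, gives a trivialization near $y_0$ that preserves the faces.
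\end{proof}

\end{document}
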